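# A SHORT PROOF OF THE CENTRAL SOLUTION SPACE THEOREM

Claude

*Autonomous unpublished manuscript*

Inverse regression methods for sufficient dimension reduction assume that the predictor has a linear conditional mean. Li and Dong (2009) removed this assumption by estimating the central solution space. They showed that this space lies in the central space, and that it equals the classical target when linearity does hold. We prove both versions of their theorem at once, from one equivalence: a subspace with linear conditional mean is a solution space if and only if it contains the inverse regression space. We also derive their asymptotic expansion, under weaker hypotheses, from one identity for regression residuals.

*AMS 2000 subject classifications.* 62H12, 62G08.

*Key words and phrases.* Central solution space, inverse regression, linear conditional mean, partial covariance, influence function.

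**1. Introduction.** Sufficient dimension reduction [Li (1991), Cook (1998)] replaces a predictor $X\in\mathbb R^p$ by linear combinations $\beta^TX$ that carry all of its information about a response $Y$, in the sense that $Y\perp\!\!\!\perp X\mid\beta^TX$. The smallest subspace $\operatorname{span}(\beta)$ with this property, which we assume to exist, is the Central Space $\mathcal S_{Y|X}$. Sliced Inverse Regression and related methods estimate a subspace $\mathcal S_{\rm IR}$, which lies in $\mathcal S_{Y|X}$ if $E(X|\beta^TX)$ is linear in $\beta^TX$ but may fail to do so otherwise.

Li and Dong (2009), henceforth LD, proposed a different target, the Central Solution Space $\mathcal S_{\rm CSS}$. Their main theorem says that $\mathcal S_{\rm CSS}\subseteq\mathcal S_{Y|X}$ without linearity, and that $\mathcal S_{\rm CSS}=\mathcal S_{\rm IR}$ with it. It is stated for the inverse regression curve in their Theorem 2.1 and for general weights in their Theorem 4.1. Their Theorem 6.1 gives the asymptotic expansion of the resulting estimator. Dong and Li (2010) extended the construction to second-order methods, and Luo and Guo (2023) developed an alternative based on mixture models. Closest to our asymptotic argument is the work of Ma and Zhu (2012), whose estimating equations are products of a predictor residual and a response residual. The effect of fitting a parametric model to $E(X|\beta^TX)$ is studied by Ma and Zhu (2013) and Ma, Jiang and Henmi (2020). We are not aware of a proof of LD's theorems other than the original one.

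In this paper we simplify these proofs. LD obtain $\mathcal S_{\rm CSS}=\mathcal S_{\rm IR}$ from two different calculations, one with matrix products and one with a four-term trace expansion, and they carry out both for each version of the theorem. We replace all of these by one equivalence. For the asymptotic expansion, LD develop a chain rule for Fréchet derivatives and apply it to an expression in five moment matrices. We first rewrite that expression so that only one expectation contributes to first order.

The ingredients are classical, and only their arrangement is claimed here. The inclusion $\mathcal S_{\rm CSS}\subseteq\mathcal S_{Y|X}$ uses the same tower property as in LD and Li (1991). The description of the column space of a second moment matrix is standard [Eaton (1983), Cook (1998); see also Portier and Delyon (2011)]. The residual identity is that of Frisch and Waugh (1933) and Lovell (1963), and its insensitivity to estimated coefficients is familiar from Robinson (1988). Generalized inverses in overparameterized minimum distance problems appear in Shapiro (1986). No result of these papers is needed in our proofs.

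Section 2 proves the main theorem. Section 3 states the asymptotic expansion, whose proof is in the Appendix.

**2. Central solution space: One equivalence.** Let $X$ be square integrable, with mean $0$ and positive definite covariance matrix $\Sigma$. For a subspace $\mathcal S$ with basis matrix $\beta$, let $P=\beta(\beta^T\Sigma\beta)^{-1}\beta^T\Sigma$ be the projection onto $\mathcal S$ in the $\Sigma$-inner product, with $P=0$ if $\mathcal S=\{0\}$. The linear conditional mean condition for $\mathcal S$ says that $E(X|\beta^TX)$ is linear in $\beta^TX$, and so equals the least squares predictor:

$$
E(X|\beta^TX)=P^TX=\Sigma P\Sigma^{-1}X. \tag{1}
$$

Let $\tilde Y$ be a copy of $Y$ independent of $(X,Y)$. Let $w$ and $V$ be real measurable functions of $(Y,\tilde Y)$ such that $wX$ is square integrable. Define

$$
U=\Sigma^{-1}E(wX|V),\qquad \mathcal S_{\rm IR}=\operatorname{span}\{E(UU^T)\}.
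$$

DEFINITION 2.1. We call $\operatorname{span}(\beta)$ a solution space if

$$
E(wX|V)=E[wE(X|\beta^TX)\,|\,V]\qquad\text{a.s.}, \tag{2}
$$

where the right-hand side is required to exist. If the intersection of all solution spaces is a solution space, it is called the Central Solution Space and is denoted by $\mathcal S_{\rm CSS}$.

LD define $\mathcal S_{\rm CSS}$ under the premise that solution spaces are closed under pairwise intersection. In finite dimensions this implies the premise above. The choice $(w,V)=(1,Y)$ in the next theorem gives their Theorem 2.1. The choice $(w,V)=(g(Y,\tilde Y),\tilde Y)$ gives their Theorem 4.1.

THEOREM 2.1. *Suppose that $\mathcal S_{\rm CSS}$ exists. Then:*

1. $\mathcal S_{\rm CSS}\subseteq\mathcal S_{Y|X}$;
2. *If* (1) *holds for $\mathcal S_{\rm CSS}$ and for $\mathcal S_{\rm IR}$, then $\mathcal S_{\rm CSS}=\mathcal S_{\rm IR}$.*

PROOF. 1. Let $\beta$ span $\mathcal S_{Y|X}$. Since $\tilde Y\perp\!\!\!\perp(X,Y)$ and $Y\perp\!\!\!\perp X\mid\beta^TX$,

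$$
E(wX|\beta^TX,Y,\tilde Y)=wE(X|\beta^TX,Y)=wE(X|\beta^TX).
$$

Conditioning on $V$ gives (2), so $\mathcal S_{Y|X}$ is a solution space.

2. If $\mathcal S$ satisfies (1), then (2) reads $U=PU$. Hence

$$
\mathcal S\text{ is a solution space}\iff U\in\mathcal S\ \text{ a.s.}\iff\mathcal S_{\rm IR}\subseteq\mathcal S. \tag{3}
$$

The last step holds because $a^TU=0$ a.s. if and only if $E(UU^T)a=0$; let $a$ run through a basis of the Euclidean complement $\mathcal S^\perp$. Now read (3) from left to right with $\mathcal S=\mathcal S_{\rm CSS}$, and from right to left with $\mathcal S=\mathcal S_{\rm IR}$. This gives $\mathcal S_{\rm IR}\subseteq\mathcal S_{\rm CSS}$ and $\mathcal S_{\rm CSS}\subseteq\mathcal S_{\rm IR}$. □

No moment condition on $Y$ was used. Also, (3) does not presuppose that $\mathcal S_{\rm CSS}$ exists. If (1) holds for every subspace, as it does for elliptical $X$, then (3) lists all the solution spaces, and existence follows.

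In general the existence premise cannot be dropped. LD suggest that it can be verified in the same way as the existence of the Central Space. However, a positive density for $X$, which suffices there [Cook (1998), Proposition 6.4], does not suffice here. Take $(w,V)=(1,Y)$, let $\xi,\zeta,\varepsilon$ be independent $N(0,1)$ variables, and put

$$
X_1=\xi,\qquad X_2=\xi^2-1+\zeta,\qquad Y=\xi^2-1+\varepsilon .
$$

By the symmetry $\xi\mapsto-\xi$, we have $E(\xi|X_2)=E(\xi|Y)=0$. So the residuals $X-E(X|X_1)=(0,\zeta)^T$ and $X-E(X|X_2)=(\xi,0)^T$ both have mean $0$ given $Y$, and both coordinate axes are solution spaces. Their intersection $\{0\}$ is not one, since $E(X_2Y)=2$. Here $\mathcal S_{\rm IR}$ is the second axis, and (1) holds for it and for $\{0\}$. Thus part 2 would be false if $\mathcal S_{\rm CSS}$ were defined as the bare intersection.

**3. Asymptotic distribution.** We turn to the estimator that LD call CSS–PIR. As in their Section 6, the variables need not be centered. Let $H=H(Y)$ be a vector of monomials in $Y$, and let $G_\phi$ be a fixed list of monomials evaluated at $\eta^T(\phi)X$. Here $\eta(\phi)$ is a $p\times d$ matrix, twice continuously differentiable in $\phi\in\mathbb R^m$. LD's polar parameterization is one such choice. For a distribution $F$ of $(X,Y)$, put $C(F)=E_F(HH^T)$ and

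$$
\begin{aligned}
R(\phi,F)&=E_F(XH^T)-E_F(XG_\phi^T)[E_F(G_\phi G_\phi^T)]^{-1}E_F(G_\phi H^T),\\
\ell(\phi,F)&=\operatorname{tr}[R(\phi,F)\,C^{-1}(F)\,R^T(\phi,F)].
\end{aligned} \tag{4}
$$

Let $F_0$ be the true distribution and $F_n$ the empirical distribution of an i.i.d. sample, with expectations $E$ and $E_n$. The estimator $\hat\phi$ minimizes $\ell(\cdot,F_n)$, and $\phi_0$ is the true value.

Write $\partial_i=\partial/\partial\phi_i$ and $q_i=\partial_i\ell$. Let $W$ be the Hessian of $\ell(\cdot,F_0)$ at $\phi_0$, which may be singular. Let $W^\dagger$ be its Moore–Penrose inverse, and $P_W=W^\dagger W$. Let $q^*$ be the influence function of $F\mapsto q(\phi_0,F)$, that is, its derivative at $F_0$ toward a point mass at $(X,Y)$. LD write $g^*$ for $q^*$.

Abbreviate $G=G_{\phi_0}$, $\dot G_i=\partial_iG_\phi|_{\phi=\phi_0}$ and $C=C(F_0)$. Let

$$
u=X-AG,\qquad v=H-BG
$$

be the residuals of the population least squares regressions of $X$ and $H$ on $G$. Thus the constant matrices $A$ and $B$ are determined by $E(uG^T)=0$ and $E(vG^T)=0$. Finally, put

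$$
J_i=-E(A\dot G_iv^T+u\dot G_i^TB^T).
$$

THEOREM 3.1. *Under conditions* (C1)–(C3) *of Section* A.1,

$$
W_{ij}=2\operatorname{tr}(J_iC^{-1}J_j^T),\qquad q_i^*=2u^TJ_iC^{-1}v, \tag{5}
$$

*and*

$$
P_W(\hat\phi-\phi_0)=-W^\dagger E_nq^*+o_p(n^{-1/2}). \tag{6}
$$

The vector $q^*$ is linear in $uv^T$, which is square integrable and, as the proof shows, has mean $0$. The central limit theorem therefore gives LD's Corollary 6.1.

COROLLARY 3.1. *Under the same conditions,*

$$
\sqrt n\,P_W(\hat\phi-\phi_0)\xrightarrow{\mathcal D}N\big(0,\,W^\dagger E(q^*q^{*T})W^\dagger\big).
$$

The formulas (5) are LD's (32)–(38) in factored form. In their notation $A=R_2R_3^{-1}$, $B^T=R_3^{-1}R_4$ and $C=R_5$, and multiplying out $J_i$ and $uv^T$ gives their (33) and (37). In making this comparison, note that the third term of their (37) should begin with $R_2$ rather than $R_2^*$, and that their (34) is written for a centered $X$.

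## APPENDIX: ASYMPTOTIC ANALYSIS

**A.1. Regularity conditions and preliminaries.** We assume the following.

- **(C1)** $X$, $H$ and, for $\phi$ near $\phi_0$, $G_\phi$ are square integrable. So are $uv^T$ and $uG^T$. The matrices $C$ and $E(GG^T)$ are nonsingular.
- **(C2)** $R(\phi_0,F_0)=0$.
- **(C3)** $q(\hat\phi,F_n)=0$ with probability tending to one, and $\hat\phi-\phi_0=O_p(n^{-1/2})$.

All of these are assumed or used in LD's proof. They take $XH^T$, $XG^T$, $GG^T$ and $GH^T$ to be square integrable, and $uv^T$ and $uG^T$ are linear in these. The rest of (C1) is needed to define $\ell$. Condition (C2) is the solution equation at $\phi_0$ under their model for $E(X|\beta^TX)$. They use the stationarity equation in (C3), and they assume at the outset that $\hat\phi$ is asymptotically linear, which is stronger than the rate in (C3).

The required smoothness follows from (C1). As $\phi$ varies near $\phi_0$, the entries of $G_\phi$ span a finite-dimensional space of polynomials in $X$. Choose a basis $Z$ from among these entries. Then $Z$ is square integrable and $G_\phi=K(\phi)Z$, where $K$ is twice continuously differentiable because the coefficients of the polynomials are. Hence $R$ and $C$ are twice continuously differentiable functions of $\phi$ and of the second moment matrix of $(X,H,Z)$, near the true values, and $\partial_i$ commutes with $E_F$. The sample version of this moment matrix converges by the law of large numbers.

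**A.2. Proof of Theorem 3.1.** The expression for $R$ in (4) is bilinear in $(X,H)$. It vanishes when either argument is a constant matrix times $G_\phi$. So we may replace $X$ by $u_\phi=X-AG_\phi$ and $H$ by $v_\phi=H-BG_\phi$:

$$
R(\phi,F)=E_F(u_\phi v_\phi^T)-E_F(u_\phi G_\phi^T)[E_F(G_\phi G_\phi^T)]^{-1}E_F(G_\phi v_\phi^T). \tag{7}
$$

*Both outer factors of the last term vanish at $(\phi_0,F_0)$.* That term therefore contributes nothing to the value of $R$ or to its first derivatives there. It follows that $E(uv^T)=0$ by (C2), that $\partial_iR(\phi_0,F_0)=J_i$, and that $R(\phi_0,\cdot)$ has influence function $uv^T$. Next,

$$
q_i=2\operatorname{tr}[(\partial_iR)\,C^{-1}(F)\,R^T]. \tag{8}
$$

Since $R(\phi_0,F_0)=0$, differentiating (8) at this point leaves only the derivative of the last factor. This proves (5).

At $(\phi_0,F_n)$, the three factors of the last term in (7) are $O_p(n^{-1/2})$, $O_p(1)$ and $o_p(1)$, by (C1). Thus $R(\phi_0,F_n)=E_n(uv^T)+o_p(n^{-1/2})$. Put $\delta=\hat\phi-\phi_0$. By Section A.1, $\partial_jR(\phi,F_n)=J_j+o_p(1)$ uniformly for $\phi$ on the segment from $\phi_0$ to $\hat\phi$. The mean value theorem and (C3) then give

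$$
R(\hat\phi,F_n)=E_n(uv^T)+\sum_j\delta_jJ_j+o_p(n^{-1/2})=O_p(n^{-1/2}).
$$

Substitute this into (8) and use (5). With probability tending to one,

$$
0=2\operatorname{tr}\{[J_iC^{-1}+o_p(1)]R^T(\hat\phi,F_n)\}=E_nq_i^*+(W\delta)_i+o_p(n^{-1/2}),\qquad i=1,\ldots,m.
$$

Multiplying by $W^\dagger$ gives (6). □
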